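\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\FD}{\mathfrak{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\hh}{\hat{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathrm{sep}}
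\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}

\title{Heights and division towers of Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adjoin to the field of definition of a Drinfeld module all $N$-power division points of a finitely generated submodule. We show that, on this infinite extension, the canonical height is bounded away from zero outside the saturated division hull. The module is of generic characteristic and is defined over a separable extension of $\BF_q(t)$; its rank, endomorphisms and reduction are arbitrary. This proves the Drinfeld module analogue of the degree one form of R\'emond's conjecture for every finite set of primes. In particular, the field of $N$-power torsion points has the Bogomolov property for the canonical height.
\end{abstract}

\maketitle

\section{Introduction}

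Let $\Gamma$ be a finitely generated multiplicative group of algebraic numbers, and adjoin to $\BQ$ all roots of all elements of $\Gamma$. These roots have arbitrarily small Weil height. Does the resulting field contain any other small points? R\'emond \cite[Conj. 3.4]{Rem} predicts that it does not, and he makes the same prediction for abelian varieties. For trivial $\Gamma$ this is a theorem of Amoroso and Dvornicich \cite{AD}, and for the torsion field of an elliptic curve over $\BQ$ it is a theorem of Habegger \cite{Hab}. In positive rank the conjecture is open. Progress has come from extracting roots at finitely many primes only, see Amoroso \cite{Am} and Conti, Del Corso, Plessis and Terracini \cite{CDPT}. Related results on fields cut out by Galois representations are in \cite{AT, CT}.

The same question arises for a Drinfeld $\BF_q[t]$-module $\phi$ over a global function field $K$, with the canonical height $\hh$ of Denis \cite{Den}. Breuer, Pazuki and Razafinjatovo \cite{BPR} controlled the height of $\phi$ along isogenies, and then used Northcott's theorem over $K$ to obtain finiteness. To define all the isogenies with kernel in $\phi[N^\infty]$, one passes to the infinite extension $K(\phi[N^\infty])$, where Northcott's theorem fails. We prove a substitute for it on this field and on its Kummer extensions.

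Let $\Gamma$ be a finitely generated submodule. Write $\Gamma_S$ for its $N$-power division hull, where $S$ is the set of primes dividing $N$, and $\Gamma_\sat$ for its saturated division hull. Assuming that $K(\Gamma)$ is separable over $\BF_q(t)$, we show that there is a constant $c>0$ with
\begin{equation}\label{intro}
\hh(x-\gamma)\;\geq\; c\qquad\text{for all } x\in K(\Gamma_S)\smallsetminus\Gamma_\sat \text{ and all } \gamma\in\Gamma_\sat .
\end{equation}
The closest earlier results are those of David and Pacheco \cite{DP}, who bounded $\hh$ from below on the non-torsion points of $K^{\ab}$, and of Bauch\`ere \cite{Bau}, who treated central extensions of fields with bounded local degrees when $\phi$ has complex multiplication. Neither covers $K(\phi[N^\infty])$ for a module without complex multiplication, and neither allows $\Gamma$ to have positive rank. The lower bounds of Bosser and Galateau \cite{BG} apply to all points, but decrease with the degree.

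We deduce (\ref{intro}) from a descent theorem, Theorem \ref{descent}, which holds over any Galois extension of $K$ whose ramification above $S$ is bounded. We do not prove (\ref{intro}) for the full division field $K(\Gamma_\sat)$. For that field we only show that any finite set of primes can be removed, see Corollary \ref{full}.

The proof starts as in characteristic zero. Following Amoroso and Dvornicich, and using Habegger's observation that an automorphism with a small conjugacy class can replace a central one, we show that the top layers of the tower move a small point $x$ only by torsion points. This gives an additive map $\kappa:\tau\mapsto\tau x-x$. Over a number field an additive map is automatically linear over the coefficient ring $\mathbb{Z}$. Here it is only $\BF_p$-linear, whereas the maps that come from division points are $\BF_q[t]$-linear, so the usual descent breaks down.

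Our main step, Proposition \ref{linear}, shows that $\kappa$ is nevertheless linear. We encode $\kappa$ in a family of Artin--Schreier equations and take their hyperderivatives with respect to $t$. Linearity then follows from the linear independence of the monomials in $t^{1/p},t^{1/p^2},\ldots$. The same computation provides the information on ramification that Sen's theorem \cite{Sen} provides in characteristic zero. It is modelled on Fontaine's integration of torsion points \cite{Fon} and on Kato's refined Swan conductor \cite{Kat}. The global input is the open image theorem of Pink and R\"utsche \cite{PR} and the Kummer theory of Pink \cite{Pink}.

Section \ref{sec:heights} collects what we need about heights, and Section \ref{sec:main} contains the statements of the results. Section \ref{sec:tower} describes the layers of the division tower by Artin--Schreier equations. We estimate their derivatives in Section \ref{sec:analytic} and carry out the descent in Section \ref{sec:descent}.

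\section{Heights of points}\label{sec:heights}

\subsection{Places}
Let $A=\BF_q[t]$ and $F=\BF_q(t)$, of characteristic $p$. Throughout, $K\subset F^\sep$ is a finite extension of $F$, and $G_K=\Gal(F^\sep/K)$ carries its Haar measure $d\sigma$ of total mass $1$. We normalize as in \cite{BPR}: absolute values extend the standard ones of $F$, logarithms are to the base $q$, and $h$ is the Weil height.

Let $\ell\in A$ be a monic prime and let $\BC_\ell$ be the completion of an algebraic closure of $F_\ell$. An embedding $\bar F\hookrightarrow\BC_\ell$ induces an absolute value $|\cdot|$ on $\bar F$ and a place $v$ of $K$. Keeping only the contribution of $v$ to the height gives, for non-zero $x\in F^\sep$,
\begin{equation}\label{liouville}
h(x)=h(1/x)\;\geq\;\frac1{[K:F]}\int_{G_K}\log^+|\sigma x|^{-1}\,d\sigma .
\end{equation}

Let $S$ be a finite non-empty set of monic primes of $A$, and let $N$ be their product. A field $F\subset E\subset F^\sep$ is \emph{boundedly ramified above $S$} if the absolute values of the differents $\FD_{M/F}$ at the places above $S$ are bounded away from zero, as $M$ runs through the finite subextensions of $E/F$. For example, the maximal extension of $K$ that is tamely ramified above $S$ has this property.

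\subsection{The canonical height}
Let $\phi$ be a Drinfeld $A$-module over $K$ of rank $r\geq1$, with $\phi_t(X)=tX+g_1X^q+\cdots+g_rX^{q^r}$. Its canonical height is $\hh(x)=\hh_\phi(x)=\lim_n q^{-rn}h(\phi_{t^n}(x))$. We use the following facts, see \cite{Den, Poo1}.
\begin{itemize}
\item The difference $\hh-h$ is bounded. The function $\hh$ is $G_K$-invariant and vanishes exactly on the torsion points.
\item We have $\hh(x\pm y)\leq\hh(x)+\hh(y)$. If $f:\phi\to\phi'$ is an isogeny, then $\hh_{\phi'}(f(x))=\deg f\cdot\hh_\phi(x)$. In particular $\hh(\phi_a(x))=q^{r\deg a}\hh(x)$.
\item On $\BC_\ell$, the local height $\hh_v(u)=\lim_n q^{-rn}\log^+|\phi_{t^n}(u)|$ differs from $\log^+|u|$ by a bounded function, and $\hh_v(\phi_a(u))=q^{r\deg a}\hh_v(u)$.
\end{itemize}
Since $\hh$ is a sum of non-negative local heights, we have for $x\in F^\sep$
\begin{equation}\label{markov}
\mathrm{meas}\{\sigma\in G_K \;|\; \hh_v(\sigma x)>1\}\;\leq\;[K:F]\,\hh(x).
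\end{equation}

\subsection{Division hulls}
Let $\Gamma\subset F^\sep$ be a finitely generated $A$-submodule for the action given by $\phi$. Let $\End(\phi)$ be the ring of all endomorphisms of $\phi$; they are defined over $F^\sep$. The \emph{saturated division hull} of $\Gamma$ is
\[
\Gamma_\sat=\{x\in F^\sep \;|\; \phi_a(x)\in\End(\phi)\cdot\Gamma\text{ for some non-zero } a\in A\}.
\]
Requiring $a$ to be a power of $N$ defines a submodule $\Gamma_S$, and requiring $a$ to be prime to $N$ defines a submodule $\Gamma^S$. By B\'ezout's identity, $\Gamma_\sat=\Gamma_S+\Gamma^S$. We put
\[
\hh_\Gamma(x)=\inf_{\gamma\in\Gamma_\sat}\hh(x-\gamma).
\]
This function is subadditive and satisfies $\hh_\Gamma(\phi_a(x))=q^{r\deg a}\hh_\Gamma(x)$.

\begin{prop}\label{finite}
The function $\hh_\Gamma$ is bounded away from zero on $K\smallsetminus\Gamma_\sat$.
\end{prop}

\begin{proof}
We may enlarge $K$ so that it contains the finitely generated $A$-module $\Gamma_0=\End(\phi)\cdot\Gamma$. By Euclidean division, every element of $\Gamma_\sat$ is congruent modulo $\Gamma_0$ to a point of bounded height. By Northcott's theorem, the set $\{x\in K\;|\;\hh_\Gamma(x)\leq1\}$ is therefore a finite union of cosets of $\Gamma_0$, and $\hh_\Gamma$ takes finitely many values on it. If $\hh_\Gamma(x)=0$, then all the $\phi_a(x)$ lie in this set. Two of them are then congruent modulo $\Gamma_0$, so $x\in\Gamma_\sat$.
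\end{proof}

\section{Main results}\label{sec:main}

Let $K$, $\phi$, $\Gamma$ and $S$ be as in Section \ref{sec:heights}.

\begin{thm}\label{main}
Let $E/K$ be an abelian extension which is boundedly ramified above $S$, for instance $E=K$, and let $L=E(\Gamma_S)$. There is a constant $c>0$ such that
\[
\hh(x-\gamma)\;\geq\; c\qquad\text{for all } x\in L\smallsetminus\Gamma_\sat\text{ and all }\gamma\in\Gamma_\sat .
\]
\end{thm}

This will follow from a statement in which $E$ need not be abelian and may contain many small points of its own. We say that $(\phi,\Gamma)$ is \emph{normalized} if $R=\End(\phi)$ is a maximal order, all its elements are defined over $K$, and $\Gamma$ is a free $R$-submodule of $K$. One reduces to this case by an isogeny and a finite extension of $K$, see \S\ref{sub:main}.

\begin{thm}\label{descent}
Suppose that $(\phi,\Gamma)$ is normalized. Let $E/K$ be any Galois extension which is boundedly ramified above $S$. There are a constant $c>0$ and a finite extension $K'$ of $K$ inside $K(\Gamma_S)$ such that every $x\in E(\Gamma_S)$ with $\hh_\Gamma(x)<c$ lies in $\Gamma_S+EK'$.
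\end{thm}

Our constants depend on the Galois images in Theorem \ref{open} below, and we do not make them explicit.

\begin{rem}
The linearity problem described in the introduction cannot be settled by Galois theory alone. Let $M'/M$ be a finite Galois extension with $\phi[N^k]\subset M$. By the additive form of Hilbert's Theorem 90, \emph{every} homomorphism $\Gal(M'/M)\to\phi[N^k]$ has the form $\tau\mapsto\tau x-x$ for some $x\in M'$. What forces linearity is that a point of small height is bounded at most places above $S$.
\end{rem}

\begin{cor}\label{examples}
The conclusion of Theorem \ref{main} holds for $L=KF^{\ab}(\Gamma_S)$. In particular, $\hh$ is bounded away from zero on the non-torsion points of $KF^{\ab}(\phi[N^\infty])$.

If $\phi$ has complex multiplication, for instance if $r=1$, the conclusion of Theorem \ref{main} also holds for $L=K(\phi_\tors,\Gamma_S)$.
\end{cor}

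\begin{proof}
We may enlarge $K$. By Hayes \cite{Hay}, $F^{\ab}$ is the compositum of an extension $E_0$ unramified above $S$ and of the $N$-power torsion field of the Carlitz module. By the Weil pairing \cite{vdH}, the latter field lies in $K(\phi[N^\infty])$ once $K$ is large enough. Take $E=KE_0$, and for the second statement take $\Gamma=0$.

If $\phi$ has complex multiplication defined over $K$, let $E$ be generated over $K$ by the torsion points of order prime to $N$. It is abelian over $K$. It is boundedly ramified above $S$ by Lemmas \ref{radius} and \ref{towerradius}, whose proofs do not use the normalization.
\end{proof}

Freeness statements over number fields of the following kind were proved by Pottmeyer \cite{Pot} and by Checcoli and Dill \cite{CD}.

\begin{cor}
For $L$ as in Theorem \ref{main}, the $A$-module $\phi(L)/(\Gamma_\sat\cap L)$ is free.
\end{cor}

\begin{proof}
The module is countable and torsion-free. By Pontryagin's criterion it suffices to show that each submodule $Y$ of finite rank is finitely generated. Let $e_1,\ldots,e_n\in Y$ be a basis of $Y\otimes F$. Every class of $Y$ modulo $\sum Ae_i$ has a representative $\sum a_ie_i$ with $|a_i|_\infty<1$. By Theorem \ref{main}, two such representatives are equal if their coefficients are close enough in $F_\infty$. Hence there are finitely many classes.
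\end{proof}

\begin{cor}\label{full}
Suppose that $(\phi,\Gamma)$ is normalized. For every $S$ there are $c>0$ and a finite extension $K'/K$ such that every $x\in K(\Gamma_\sat)$ with $\hh_\Gamma(x)<c$ lies in $\Gamma_S+K'(\Gamma^S)$.
\end{cor}

\begin{proof}
By Lemmas \ref{radius} and \ref{towerradius}, Theorem \ref{descent} applies to $E=K(\Gamma^S)$.
\end{proof}

\section{The division tower and its characters}\label{sec:tower}

Until \S\ref{sub:main}, the pair $(\phi,\Gamma)$ is normalized. We embed $R$ in $K$ by taking linear coefficients, and write $\phi_b$ for the endomorphism attached to $b\in R$. Thus $\phi$ is a Drinfeld $R$-module, of some rank $r'$.

\subsection{The tower}
A \emph{compatible system} is a sequence $y=(y_n)_{n\geq0}$ in $F^\sep$ with $\phi_N(y_{n+1})=y_n$. The compatible systems with $y_0=0$ form the Tate module $T$, which is free of rank $r'$ over $R_N=\varprojlim R/N^nR$. We identify $T/N^kT$ with $\phi[N^k]$ by $y\mapsto y_k$.

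Let $\gamma_1,\ldots,\gamma_s$ be an $R$-basis of $\Gamma$ and put $d=r'+s$. Choose compatible systems $y_i=(y_{i,n})_n$ for $1\leq i\leq d$ such that $y_1,\ldots,y_{r'}$ is a basis of $T$ and $y_{r'+i,0}=\gamma_i$. The fields
\[
K_n=K(y_{1,n},\ldots,y_{d,n})
\]
are Galois over $K$, and their union is $K_\infty=K(\Gamma_S)$. For $\sigma\in G_K$ put $X_i(\sigma)=\sigma y_i-y_i\in T$.

\begin{thm}[Pink--R\"utsche \cite{PR}, Pink {\cite[Thm 1.6, Cor. 4.5]{Pink}}]\label{open}
\leavevmode
\begin{enumerate}
\item[1.] The image of $\sigma\mapsto\big(\sigma|_T,X_{r'+1}(\sigma),\ldots,X_d(\sigma)\big)$ is open in $\GL_{R_N}(T)\times T^s$.
\item[2.] Let $\hat R$ be the profinite completion of $R$. Some $\sigma_0\in G_K$ acts on $\phi_\tors$ as a scalar $u\in\hat R^\times$ such that $(u-1)\hat R$ contains a non-zero element of $A$.
\end{enumerate}
\end{thm}

Let $E/K$ be Galois. For $m\geq2k$ we have an injective homomorphism
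\begin{equation}\label{layer}
\Gal(EK_m/EK_{m-k})\hookrightarrow\phi[N^k]^d,\qquad\tau\mapsto(\tau y_{i,m}-y_{i,m})_i .
\end{equation}
For fixed $m$ these maps are compatible as $k$ varies, and we treat them as inclusions.

\subsection{Artin--Schreier equations}
Let $\CX$ be the group of continuous homomorphisms $T\to\BF_p$. It is an $R$-module, and $G_K$ acts on it by $\sigma\chi=\chi\circ\sigma^{-1}$. Its submodule $\CX[N^k]$ is the dual of $\phi[N^k]$. The next lemma is a form of the duality of Elkies and Poonen between a Drinfeld module and its adjoint \cite{Poo2}.

\begin{lem}\label{AS}
There is an injective, additive, $G_K$-equivariant map $\lambda:\CX\to K_\infty$ with the following properties.
\begin{enumerate}
\item[1.] If $\chi\in\CX[N^k]$, then $\lambda(\chi)\in K_k$, and there is an additive polynomial $g_{\chi,k}\in K_k[X]$ which agrees with $\chi$ on $\phi[N^k]$ and satisfies $g_{\chi,k}^p-g_{\chi,k}=\lambda(\chi)\phi_{N^k}$.
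\item[2.] If $b\in R$ and $\phi_b(X)=bX+\sum_{i\geq1}b_iX^{p^i}$, then
\begin{equation}\label{adjoint}
\lambda(b\chi)=b\lambda(\chi)+\sum_{i\geq1}\big(b_i\lambda(\chi)\big)^{1/p^i}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $g=g_{\chi,k}$ be the unique polynomial of degree less than $\deg\phi_{N^k}$ which agrees with $\chi$ on $\phi[N^k]$. It is additive. The polynomial $g^p-g$ vanishes on $\phi[N^k]$ and has degree at most $\deg\phi_{N^k}$, so it equals $\lambda\phi_{N^k}$ for some $\lambda\in K_k$. Since $g_{\chi,k+1}=g_{\chi,k}\circ\phi_N$, the element $\lambda=\lambda(\chi)$ does not depend on $k$. Additivity and equivariance follow from the uniqueness of $g$, and $\lambda=0$ forces $g=0$.

Let $\lambda'$ be the right-hand side of (\ref{adjoint}). There is an additive polynomial $f\in\bar F[X]$ with $\lambda\phi_b(X)=\lambda'X+f(X)^p-f(X)$. Then $g'=g\circ\phi_b-f\circ\phi_{N^k}$ satisfies $g'^p-g'=\lambda'\phi_{N^k}$. It therefore has degree less than $\deg\phi_{N^k}$, and it agrees with $b\chi$ on $\phi[N^k]$. Hence $\lambda(b\chi)=\lambda'$.
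\end{proof}

A tuple $\bchi=(\chi_i)\in\CX[N^k]^d$ is the same thing as a character of $\phi[N^k]^d$. For $n\geq k$ put
\begin{equation}\label{wdef}
w_n(\bchi)=\sum_{i=1}^dg_{\chi_i,k}(y_{i,n+k}),\qquad B_n(\bchi)=\sum_{i=1}^d\lambda(\chi_i)\,y_{i,n}.
\end{equation}
Then $w=w_n(\bchi)$ satisfies $w^p-w=B_n(\bchi)$. If $\tau$ fixes $K_n$, then
\begin{equation}\label{wtrans}
\tau w-w=\sum_i\chi_i(\tau y_{i,n+k}-y_{i,n+k})=\sum_i\chi_i\big(N^{-n}X_i(\tau)\big).
\end{equation}

\section{Analytic estimates}\label{sec:analytic}

Fix $\ell\in S$ and an embedding $\bar F\hookrightarrow\BC_\ell$. Put $\eta=|N|^{-1}=|\ell|^{-1}>1$. The embedding determines a prime $\Fp$ of $R$. We write $\bk\subset\BC_\ell$ for the fraction field of the completion $R_\Fp$; it is a finite separable extension of $F_\ell$.

The constants implied by $O(\cdot)$ may depend on $K$, $\phi$, $\Gamma$, $S$ and the bound for the ramification of $E$. They never depend on the levels $j,k,m,n$, on elements of $G_K$, on characters, or on the point $x$.

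\subsection{Taylor expansions}
There is a unique homomorphism of $\BF_q$-algebras
\[
\CT:F^\sep\to F^\sep[[\eps]],\qquad\CT u=\sum_{\nu\geq0}(\partial_\nu u)\,\eps^\nu,
\]
with $\CT t=t+\eps$ and $\partial_0u=u$. It commutes with the Galois action, and $\partial=\partial_1$ is the derivation $d/dt$.

For $\rho>0$, let $\CB_\rho$ be the ring of series $\sum c_\nu\eps^\nu\in\BC_\ell[[\eps]]$ for which $\|\sum c_\nu\eps^\nu\|=\sup_\nu|c_\nu|\rho^\nu$ is finite. This norm is complete and multiplicative. We say that a field $F\subset M\subset F^\sep$ \emph{has radius $\rho$} if $\CT(M)\subset\CB_\rho$. A compositum of fields of radius $\rho$ has radius $\rho$, because it is generated by them as a ring.

\begin{lem}\label{radius}
\leavevmode
\begin{enumerate}
\item[1.] If $M$ has radius $\rho$ and $u\in M$, then $\|\CT u\|=|u|$. Hence $|\partial_\nu u|\leq\rho^{-\nu}|u|$ for all $\nu$.
\item[2.] Let $M/F$ be finite, with different $\FD$. If $M$ has radius $\rho$, then $|\FD|\geq\rho$. Conversely, $M$ has radius $\rho$ for every $\rho<\min\{|\ell|,|\FD|^2\}$.
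\end{enumerate}
\end{lem}

\begin{proof}
For $u\neq0$ we have $\|\CT u\|\geq|u|$ and $\|\CT u^{-1}\|\geq|u|^{-1}$, and the product of the two norms is $1$. This proves Part 1.

If $\pi\in M$ is a uniformizer, the local different is generated by $dt/d\pi$. So $|\FD|^{-1}=|\partial\pi|\leq\rho^{-1}$.

For the converse, note that $\|\CT a-a\|\leq\rho$ for $a\in A$. As $\rho<|\ell|$, the images of $\ell$ and of the elements prime to $\ell$ are units of $\CB_\rho$. Thus $\CT$ extends by continuity to $F_\ell\to\CB_\rho$. Write the valuation ring of the completion of $M$ as $A_\ell[\alpha]$, and let $P$ be the minimal polynomial of $\alpha$. We have $|P'(\alpha)|=|\FD|$, and applying $\CT$ moves the coefficients of $P$ by at most $\rho<|\FD|^2$. Newton's method gives a root of the new polynomial in $\CB_\rho$ with constant term $\alpha$. This extends $\CT$ to a map from the completion of $M$ to $\CB_\rho$, which agrees with $\CT$ on $M$ by uniqueness.
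\end{proof}

In particular, a Galois extension of $K$ is boundedly ramified above $S$ if and only if it has a positive radius for every $\ell\in S$ and every embedding. This property is therefore preserved under finite composita.

\begin{lem}\label{towerradius}
There is $\rho_0>0$ such that $K_n$ has radius $\rho_0\eta^{-n}$ for all $n$, and $K(\Gamma^S)$ has radius $\rho_0$.
\end{lem}

\begin{proof}
Let $\rho$ be small enough that $K$ has radius $\rho$. Let $\phi_a^\eps$ be obtained from $\phi_a$ by applying $\CT$ to the coefficients. By Lemma \ref{radius}, this does not change their absolute values.

Choose $\delta>0$ with $|g_i|\delta^{q^i}\leq\delta$ for all $i$. The coefficients of every $\phi_a$ with $a\in A$ then satisfy the same inequalities. Hence, for $\|Z\|\leq\delta$,
\[
\|\phi_a^\eps(Z)-(\CT a)Z\|\leq\|Z\|^2/\delta\qquad\text{and}\qquad\|\phi_a^\eps(Z)\|\leq\|Z\|.
\]
For $a\neq0$ and $Y\in\eps\,\BC_\ell[[\eps]]$, the equation $\phi_a^\eps(Z)=Y$ has a unique solution $Z\in\eps\,\BC_\ell[[\eps]]$. The contraction principle gives
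\begin{equation}\label{contract}
\|Z\|=\|Y\|/|a|\qquad\text{whenever }\|Y\|<\delta|a|^2.
\end{equation}

Let $(y_n)$ be a compatible system with $y_0\in\{0,\gamma_1,\ldots,\gamma_s\}$. Since $\hh_v(y_n)\leq\hh_v(y_0)$, we have $|y_n|=O(1)$. The series $Z_n=\CT y_n-y_n$ satisfy
\[
\phi_N^\eps(Z_{n+1})=Z_n-(\phi_N^\eps-\phi_N)(y_{n+1}).
\]
Both $Z_0$ and the last term have norm $O(\rho)$. By (\ref{contract}) and induction, $\|Z_n\|=O(\eta^n\rho)$ as long as $\eta^n\rho$ is below a fixed constant. This proves the first assertion.

The field $K(\Gamma^S)$ is generated by the points $y$ with $\phi_a(y)=\gamma\in\{0,\gamma_1,\ldots,\gamma_s\}$ for some $a$ prime to $N$. For $i\leq\deg a$, the point $\phi_{t^i}(y)$ has local height at most $\hh_v(\gamma)$, so it is $O(1)$. The series $Y_i=\phi^\eps_{t^i}(y)-\phi_{t^i}(y)$ satisfy
\[
Y_0=0,\qquad Y_{i+1}=\phi_t^\eps(Y_i)+(\phi_t^\eps-\phi_t)(\phi_{t^i}(y)).
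\]
For small $\rho$ this gives $\|Y_i\|=O(\rho)$ for $i\leq\deg a$, uniformly in $a$. Hence $\phi_a^\eps(\CT y-y)=\CT\gamma-\phi_a^\eps(y)$ has norm $O(\rho)$. As $|a|=1$, (\ref{contract}) shows that $\CT y\in\CB_\rho$ for some $\rho$ independent of $a$.
\end{proof}

\subsection{Two periods}
Let $V=T\otimes_{R_N}\bk$. The lattice $T_\Fp=T\otimes_{R_N}R_\Fp$ defines norms on $V$, on its dual $V^*$, on the spaces built from them, and on their scalar extensions to $\BC_\ell$. The group $G_K$ acts on $V\otimes\BC_\ell$ through the first factor.

Let $y$ be a compatible system with $y_0\in\{0,\gamma_1,\ldots,\gamma_s\}$. Differentiating $\phi_N(y_{n+1})=y_n$ gives $N\partial y_{n+1}=\partial y_n+O(1)$. Hence the limit $\theta(y)=\lim_nN^n\partial y_n$ exists and is $O(1)$, and
\begin{equation}\label{theta}
N^n\partial y_n=\theta(y)+O(\eta^{-n}).
\end{equation}
The map $\theta$ is additive. For fixed $b\in R$, the difference $\partial(\phi_b(y_n))-b\,\partial y_n$ is bounded, so $\theta$ is $R$-linear on $T$. Being bounded, it is also continuous. It therefore defines a linear form on $V\otimes\BC_\ell$, which we again denote by $\theta$.

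Fix a continuous homomorphism $\psi:\bk\to\BF_p$ such that $R_\Fp$ is the largest fractional ideal in its kernel. Then $f\mapsto\psi\circ f$ maps $V^*$ onto the $\Fp$-primary part of $\CX$, and its kernel is the unit ball. We say that $f$ \emph{represents} $\chi\in\CX$ if $\psi\circ f$ is the $\Fp$-primary component of $\chi$. That component is killed by $N^k$ if and only if $\|f\|\leq\eta^k$.

\begin{lem}\label{Lambda}
There is a vector $\Lambda\in V\otimes\BC_\ell$ such that, whenever $f$ represents $\chi\in\CX[N^k]$,
\[
\lambda(\chi)=f(\Lambda)+O(\eta^{k/p}).
\]
In particular $\lambda(\chi)=O(\eta^k)$.
\end{lem}

\begin{proof}
For a fixed non-zero $b\in R$, (\ref{adjoint}) gives
\begin{equation}\label{almost}
\lambda(b\chi)=b\lambda(\chi)+O\big(\max\{1,|\lambda(\chi)|\}^{1/p}\big).
\end{equation}
So $|\lambda(b\chi)|=|b|\,|\lambda(\chi)|$ as soon as $|\lambda(\chi)|$ exceeds a constant depending on $b$.

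First take $b\notin\Fp$ lying in all the other primes of $R$ above $S$. Every character of order prime to $\Fp$ is killed by a power of $b$, so $\lambda$ is bounded on these characters. We may therefore assume that $\chi=\psi\circ f$, and we write $\lambda(f)$ for $\lambda(\chi)$.

Taking $b=N$ now gives $\lambda(f)=O(\eta^k)$ for $\|f\|\leq\eta^k$. By (\ref{almost}), consecutive terms of the sequence $N^n\lambda(N^{-n}f)$ differ by $O(\eta^{-n+(n+k)/p})$. The sequence therefore converges, and its limit is $\lambda(f)+O(\eta^{k/p})$. The limit is additive in $f$, is $R$-linear by (\ref{almost}), and is bounded on the unit ball. So it is a $\bk$-linear map $V^*\to\BC_\ell$, that is, an element of $V\otimes\BC_\ell$.
\end{proof}

For $\sigma\in G_K$ and $\alpha=(f_i)\in(V^*\otimes\BC_\ell)^d$, put
\[
\Lambda_\sigma=\sigma^{-1}\Lambda,\qquad P_\sigma(\alpha)=\sum_{i=1}^d\theta(\sigma y_i)\,f_i(\Lambda_\sigma).
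\]

\begin{lem}\label{swan}
Let $n\geq2k$, and let $\alpha\in(V^*)^d$ represent $\bchi\in\CX[N^k]^d$. Then, for all $\sigma\in G_K$,
\[
\sigma B_n(\bchi)=O(\eta^k),\qquad\sigma w_n(\bchi)=O(\eta^{k/p}),
\]
and
\[
-N^n\partial\big(\sigma w_n(\bchi)\big)=N^n\partial\big(\sigma B_n(\bchi)\big)=P_\sigma(\alpha)+O(\eta^{k/p}).
\]
\end{lem}

\begin{proof}
We have $\sigma B_n(\bchi)=\sum\lambda(\sigma\chi_i)\,\sigma y_{i,n}=O(\eta^k)$. The equation $w^p-w=B$ gives the bound for $\sigma w_n(\bchi)$ and the identity $\partial B=-\partial w$. Since $\lambda(\sigma\chi_i)\in K_k$, Lemmas \ref{radius} and \ref{towerradius} give $N^n\partial\lambda(\sigma\chi_i)=O(\eta^{2k-n})=O(1)$. The character $\sigma\chi_i$ is represented by $f_i\circ\sigma^{-1}$, so the last formula follows from Leibniz's rule, Lemma \ref{Lambda} and (\ref{theta}).
\end{proof}

\subsection{Non-degeneracy}

\begin{lem}\label{nonzero}
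We have $\theta(\Lambda)\neq0$.
\end{lem}

\begin{proof}
We begin with the Carlitz module $\CC$, and mark the objects attached to it with a superscript. As $V^\CC$ is a line, we must show that $\theta^\CC\neq0$ and $\Lambda^\CC\neq0$. Put $e=\deg\ell$ and $Q=q^e$.

A generator $\xi$ of $\CC[\ell^n]$ is a uniformizer of $F_\ell(\xi)$, and the different of this field has absolute value $\eta^{-n+1/(Q-1)}$, see \cite{Hay}. Thus $|\partial\xi|=\eta^{n-1/(Q-1)}$, and $\theta^\CC\neq0$.

The polynomial $\CC_\ell$ is monic and its other coefficients are divisible by $\ell$. Writing $\mu=\ell\lambda^\CC(\chi)$, equation (\ref{adjoint}) reads
\[
\lambda^\CC(\ell\chi)=\mu+\sum_{0<i<e}(c_i\mu)^{1/q^i}+(\mu/\ell)^{1/Q},\qquad|c_i|\leq1 .
\]
Let $\mu_0=\eta^{1/(Q-1)}$. If $0<|\mu|<\mu_0$, the last term strictly dominates. If $|\mu|>\mu_0$, the first term does. If $|\mu|\leq\mu_0$, the sum has absolute value at most $\mu_0$. Hence $|\lambda^\CC(\chi)|=\mu_0\eta$ when $\chi$ has order $\ell$, and by induction $|\lambda^\CC(\chi)|=\mu_0\eta^k$ when $\chi$ has order $\ell^k$. Lemma \ref{Lambda} now shows that $\Lambda^\CC\neq0$.

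We return to $\phi$. By the Weil pairing \cite{vdH}, there is a finite separable extension $K''/K$ such that $G_{K''}$ acts on the $\ell$-adic Tate module of $\CC$ through $\det\tau$, the determinant over $A_\ell$ of $\tau$ on the $\ell$-primary part of $T$. Let $n=2k$ and $M=K''K_n(\CC[N^n])$. By Lemma \ref{towerradius}, $M$ has radius $\rho_1\eta^{-n}$ for a constant $\rho_1>0$. For $\tau$ fixing $M$ we have $\det\tau-1\equiv\Tr(\tau-1)\pmod{\ell^{2n}}$, so
\begin{equation}\label{twochars}
\psi^\CC\big(N^{-k-n}(\det\tau-1)\big)=\psi^\CC\big(N^{-k-n}\Tr(\tau-1)\big).
\end{equation}
Since $\bk/F_\ell$ is separable, there is $\beta\in\bk^\times$ with $\psi^\CC(\Tr_{\bk/F_\ell}u)=\psi(\beta u)$ for all $u\in\bk$. Let $(y_i^*)$ be the basis of $V^*$ dual to $y_1,\ldots,y_{r'}$.

By (\ref{wtrans}), the right-hand side of (\ref{twochars}) equals $\tau w-w$, where $w=w_n(\bchi)$ for a tuple $\bchi\in\CX[N^k]^d$ represented by
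\[
\alpha=\beta N^{-k}(y_1^*,\ldots,y_{r'}^*,0,\ldots,0).
\]
We have $P_1(\alpha)=\beta N^{-k}\theta(\Lambda)$. In the same way, the left-hand side equals $\tau w^\CC-w^\CC$ for an element $w^\CC$ of the Carlitz tower, for which the corresponding value is $N^{-k}\theta^\CC(\Lambda^\CC)$.

It follows that $w-w^\CC\in M$. Lemmas \ref{radius} and \ref{swan} give $N^n\partial(w-w^\CC)=O(\eta^{k/p})$, and therefore
\[
N^{-k}\big(\beta\,\theta(\Lambda)-\theta^\CC(\Lambda^\CC)\big)=O(\eta^{k/p}).
\]
Letting $k\to\infty$, we find $\beta\,\theta(\Lambda)=\theta^\CC(\Lambda^\CC)\neq0$.
\end{proof}

\begin{prop}\label{norms}
There is an open normal subgroup $U\subset G_K$ such that the following estimates hold, uniformly for all subsets $\Sigma\subset G_K$ which meet every coset of $U$.
\begin{enumerate}
\item[1.] For $\alpha\in(V^*\otimes\BC_\ell)^d$ we have $\|\alpha\|=O\big(\sup_{\sigma\in\Sigma}|P_\sigma(\alpha)|\big)$.
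\item[2.] The distance from $(\kappa_i)\in\End_\bk(V)^d$ to the tuples of scalars is
\[
O\Big(\sup_{\sigma\in\Sigma}\Big\|\Lambda_\sigma\wedge\sum_i\theta(\sigma y_i)\,\kappa_i(\Lambda_\sigma)\Big\|\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $W=V\otimes\BC_\ell$, and let $\CZ\subset W\times\BC_\ell^d$ be the set of pairs $(u,(c_i))$ with $\sum_{i\leq r'}c_i\,y_i^*(u)=\theta(\Lambda)$. Since $\theta(\Lambda)\neq0$, the morphism $\GL(W)\times W^s\to\CZ$ given by
\[
\big(g,(X_i)_{i>r'}\big)\longmapsto\Big(g^{-1}\Lambda,\ \big(\theta(gy_i)\big)_{i\leq r'},\ \big(\theta(y_i)+\theta(X_i)\big)_{i>r'}\Big)
\]
is surjective. By Theorem \ref{open}, the points $(\Lambda_\sigma,(\theta(\sigma y_i))_i)$ are therefore Zariski dense in $\CZ$. For a fixed $u\neq0$, the tuples $(c_i)$ with $(u,(c_i))\in\CZ$ form an affine hyperplane that misses the origin, so they span $\BC_\ell^d$.

Consequently, if $P_\sigma(\alpha)=0$ for all $\sigma$, then $f_i(u)=0$ for all $i$ and $u$, so $\alpha=0$. If the wedge product in Part 2 vanishes for all $\sigma$, then $u\wedge\kappa_i(u)=0$ for all $i$ and $u$, so each $\kappa_i$ is a scalar. For $\Sigma=G_K$ the two suprema are thus norms on finite-dimensional spaces over complete fields, and the estimates follow from the equivalence of norms. Finally, $\Lambda_\sigma$ and $\theta(\sigma y_i)$ are uniformly continuous in $\sigma$. If $U$ is small enough, the ultrametric inequality shows that replacing $G_K$ by $\Sigma$ does not change the suprema.
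\end{proof}

\section{Descent of small points}\label{sec:descent}

For each prime $\Fp$ of $R$ above $S$ we fix an embedding that induces it, and we use Section \ref{sec:analytic} for these finitely many embeddings.

In \S\S\ref{sub:deep}--\ref{sub:linear}, $E$ is a finite Galois extension of $K$, and all constants depend on $E$ only through a lower bound for the absolute values of its different above $S$. By Lemmas \ref{radius} and \ref{towerradius}, there is a constant $\rho_1>0$ with
\begin{equation}\label{cauchy}
|\partial_\nu u|\leq(\eta^n/\rho_1)^\nu\,|u|\qquad\text{for all } u\in EK_n\text{ and }\nu\geq0.
\end{equation}

\subsection{Deeply ramified automorphisms}\label{sub:deep}
Let $m\geq9k$ and put $H=\#\phi[N^{3k}]^d$. Given one of our embeddings and $\sigma\in G_K$, we call $\tau\in\Gal(EK_m/EK_{m-3k})$ \emph{deep at $\sigma$} if
\[
|\sigma(\tau u-u)|\leq\eta^{-1/H}|\sigma u|\qquad\text{for all } u\in EK_m.
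\]
We call $\tau$ \emph{deep} if this holds for some embedding and some $\sigma$.

\begin{prop}\label{generate}
There is $k_0$ such that, for $k\geq k_0$ and $m\geq9k$, the subgroup of $\phi[N^{3k}]^d$ generated by the deep elements contains $\phi[N^k]^d$. In particular $\Gal(EK_m/EK_{m-k'})=\phi[N^{k'}]^d$ for all $k'\leq k$.
\end{prop}

\begin{proof}
Put $n=m-3k$, $M=EK_n$ and $M'=EK_m$. Fix an embedding and an element $\sigma$, and give these fields the absolute value $u\mapsto|\sigma u|$. Let $e$ be the ramification index of $M'$ over $F$. The elements that are deep at $\sigma$ form the ramification group $G_i$ of $M'/M$, in the lower numbering, with $i=\lceil e/H\rceil$. Let $M''$ be its fixed field.

By \cite[Ch. IV, \S1, Cor. to Prop. 4]{Ser}, the different of $M''/M$ has valuation at most $\#G_0\cdot i$ in $M'$. Since $\#G_0\leq\min\{H,e\}$, this is at most $2e$. So if $\pi$ and $\pi''$ are uniformizers of $M$ and $M''$, then $d\pi/d\pi''$ has absolute value at least $\eta^{-2}$. The chain rule $\partial u=(du/d\pi'')(d\pi/d\pi'')^{-1}\partial\pi$ and (\ref{cauchy}) now give
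\begin{equation}\label{shallow}
N^n\partial(\sigma u)=O(|\sigma u|)\qquad\text{for all } u\in M''.
\end{equation}

Let $\bchi\in\CX[N^{3k}]^d$ vanish on all deep elements, and let $\alpha$ represent it. By (\ref{wtrans}), $w_n(\bchi)$ lies in $M''$. Combining (\ref{shallow}) with Lemma \ref{swan} gives $P_\sigma(\alpha)=O(\eta^{3k/p})$. This holds for every $\sigma$, so $\|\alpha\|=O(\eta^{3k/p})$ by Proposition \ref{norms}. For large $k$ we obtain $\|\alpha\|\leq\eta^{2k}$ for each $\Fp$. Thus $N^{2k}\bchi=0$, which means that $\bchi$ vanishes on $\phi[N^k]^d$. The proposition follows by duality.
\end{proof}

\subsection{The top layers move small points by torsion}

\begin{prop}\label{torsion}
There is an integer $C_1\geq1$, and for each $k\geq k_0$ there is $c_k>0$, with the following property. If $m\geq9C_1k$ and $x\in EK_m$ satisfies $\hh(x)<c_k$, then $\kappa(\tau)=\tau x-x$ defines a homomorphism of groups
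\[
\kappa:\phi[N^k]^d\longrightarrow\phi[N^{C_1k}].
\]
\end{prop}

\begin{proof}
The group $\Gal(EK_m/EK_{m-3k})$ fixes $\phi[N^{C_1k}]$ pointwise. By Proposition \ref{generate}, it is therefore enough to prove that $\tau x-x\in\phi[N^{C_1k}]$ when $\tau$ is deep. Suppose that $\tau$ is deep at $\sigma_1$ for some embedding. It is then deep at $\sigma_1\sigma'$ whenever $\sigma'$ commutes with $\tau$ on $EK_m$. As $\tau$ has at most $H$ conjugates in $\Gal(EK_m/K)$, it is deep on a set of measure at least $1/H$.

The polynomial $\phi_N=\sum a_iX^{q^i}$ maps the disc $\log|u|\leq z$ in $\BC_\ell$ onto the disc $\log|u|\leq\Phi(z)$, for rational $z$, where
\[
\Phi(z)=\max_i\big(\log|a_i|+q^iz\big).
\]
The term with $i=0$ is $z-\log\eta$, and the other terms have slope at least $2$. So $\Phi$ has a unique fixed point $z_0$, and for $\delta\geq0$ we have
\begin{equation}\label{newton}
\Phi(z_0+\delta)\geq z_0+2\delta,\qquad\Phi(z_0-\delta)\leq z_0-\min\{2\delta,\ \delta+\log\eta\}.
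\end{equation}

Since $\log H=O(k)$, the first inequality gives an integer $a=O(k)$ such that the image under $\phi_{N^a}$ of the disc $\log|u|\leq z_0+\frac{\log\eta}{2H}$ contains every point of local height at most $1$. We take $C_1\geq a/k$.

Let $\Omega$ be the set of those $\sigma$ at which $\tau$ is deep and $\hh_v(\sigma\phi_{N^a}(x))\leq1$. By (\ref{markov}), it has measure at least $1/(2H)$ if $c_k$ is small. For $\sigma\in\Omega$ there is $\xi\in\phi[N^a]$ with $\log|\sigma(x-\xi)|\leq z_0+\frac{\log\eta}{2H}$. Since $\tau$ fixes $\xi$ and is deep at $\sigma$, we get
\[
\log|\sigma(\tau x-x)|\leq z_0-\frac{\log\eta}{2H}.
\]

Fix a disc $D$ around $0$, inside the unit disc, on which $|\phi_N(u)|=|u|/\eta$. By the second inequality in (\ref{newton}), we can choose $C_1$, independently of $k$, so that $y=\phi_{N^{C_1k}}(\tau x-x)$ satisfies $\sigma y\in D$ for all $\sigma\in\Omega$. Suppose that $y\neq0$. Then $0<|\sigma\phi_{N^i}(y)|\leq\eta^{-i}$ for all $i\geq0$ and $\sigma\in\Omega$, so (\ref{liouville}) gives
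\[
\frac{i\log\eta}{2H[K:F]}\;\leq\;h\big(\phi_{N^i}(y)\big)\;\leq\;2q^{r(i+C_1k)\deg N}\,\hh(x)+O(1).
\]
This is impossible if we first choose $i$ large in terms of $k$, and then choose $c_k$ small. Hence $y=0$.
\end{proof}

\subsection{Linearity}\label{sub:linear}
We first write down the constraint that the existence of $x$ places on $\kappa$.

\begin{lem}\label{relation}
Fix an integer $I\geq0$. Let $k\leq j\leq p^Ik$ and $n=m-k\geq2j$, and assume that $\Gal(EK_m/EK_n)=\phi[N^k]^d$. Let $x\in EK_m$ be such that $\kappa(\tau)=\tau x-x$ maps this group into $\phi[N^j]$. For $\chi\in\CX[N^j]$, let $\alpha(\chi)\in(V^*)^d$ represent the character $\chi\circ\kappa$.

If $\hh_v(\sigma\phi_{N^j}(x))\leq1$, then there are $z_0,\ldots,z_I=O(1)$ in $\BC_\ell$, independent of $\chi$, such that
\[
P_\sigma(\alpha(\chi))=\sum_{a=0}^Iz_a\,\lambda(\sigma\chi)^{1/p^a}+O(\eta^{k/p})\qquad\text{for all }\chi\in\CX[N^j].
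\]
The implied constants may depend on $I$.
\end{lem}

\begin{proof}
Put $z=\sigma\phi_{N^j}(x)$. It lies in $EK_n$, and $z=O(1)$. Write $\lambda=\lambda(\sigma\chi)$ and $B=\sigma B_n(\chi\circ\kappa)$. By (\ref{wtrans}), the element
\[
W=\sigma\big(g_{\chi,j}(x)-w_n(\chi\circ\kappa)\big)
\]
lies in $EK_n$. It satisfies $W^p-W=\lambda z-B$, so $W=O(\eta^{j/p})$.

Consider the additive operator
\[
\Delta(u)=\sum_{a=0}^IN^n(\partial_{p^a}u)^{1/p^a}.
\]
For $u\in EK_n$, its term of index $a$ is $O(|u|^{1/p^a})$ by (\ref{cauchy}). We have $\partial(W^p)=0$, and $\partial_{p^a}(W^p)=(\partial_{p^{a-1}}W)^p$ for $a\geq1$. The sum therefore telescopes:
\[
\Delta(W^p-W)=-N^n(\partial_{p^I}W)^{1/p^I}=O\big(\eta^{j/p^{I+1}}\big)=O(\eta^{k/p}).
\]
Since $B=O(\eta^k)$, the terms of $\Delta(B)$ with $a\geq1$ are $O(\eta^{k/p})$. So Lemma \ref{swan} gives
\[
\Delta(B)=P_\sigma(\alpha(\chi))+O(\eta^{k/p}).
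\]
Finally $\lambda\in K_j$, so $\partial_\nu\lambda=O(\eta^{j+\nu j})$ for $\nu\leq p^I$. By Leibniz's rule,
\[
\partial_{p^a}(\lambda z)-\lambda\,\partial_{p^a}z=O\big(\eta^{2j+n(p^a-1)}\big)=O(\eta^{np^a}).
\]
Hence $\Delta(\lambda z)=\sum z_a\lambda^{1/p^a}+O(1)$, where $z_a=N^n(\partial_{p^a}z)^{1/p^a}=O(1)$. The lemma follows on applying $\Delta$ to the equation $W^p-W=\lambda z-B$.
\end{proof}

\begin{prop}\label{linear}
If $k$ is large enough, and $c_k$ is then taken small enough, the map $\kappa$ of Proposition \ref{torsion} has the following property. There are $b_1,\ldots,b_d\in R$ with
\[
\kappa(\xi_1,\ldots,\xi_d)=\sum_{i=1}^d\phi_{b_i}(\xi_i)\qquad\text{for all }(\xi_i)\in\phi[N]^d.
\]
\end{prop}

\begin{proof}
Put $j=C_1k$ and $k'=\lfloor k/3\rfloor$, and fix $I\geq1$ with $p^I\geq C_1$. Note that $I$ does not depend on $k$. For each of our embeddings, let $\Sigma$ be the set of $\sigma$ with $\hh_v(\sigma\phi_{N^j}(x))\leq1$. If $c_k$ is small, then by (\ref{markov}) the set $\Sigma$ meets every coset of the group $U$ of Proposition \ref{norms}.

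\smallskip
\emph{Step 1: $\kappa$ is $R$-linear on $\phi[N^{k'}]^d$.}
The ring $R$ is generated by finitely many elements $b$ with $\partial b\neq0$: include $t$ among the generators, and replace $b$ by $b+t$ if $\partial b=0$. Fix such a generator $b$ and one of the embeddings. On functions defined on $\CX[N^j]$, consider the operators
\[
(\mathsf Su)(\chi)=u(b\chi),\qquad\Pi=\prod_{a=0}^I\big(\mathsf S-b^{1/p^a}\big).
\]
For $\sigma\in\Sigma$ and $a\geq0$ let $u_a(\chi)=\lambda(\sigma\chi)^{1/p^a}$. By (\ref{adjoint}), $(\mathsf S-b^{1/p^a})u_a$ is a fixed finite linear combination of the $u_{a'}$ with $a'>a$. So, for $a\leq I$, the function $\Pi u_a$ is a fixed finite linear combination of the $u_{a'}$ with $a'>I$. These are $O(\eta^{j/p^{I+1}})=O(\eta^{k/p})$.

Applying $\Pi$ to the formula of Lemma \ref{relation}, we obtain $P_\sigma\big((\Pi\alpha)(\chi)\big)=O(\eta^{k/p})$ for all $\sigma\in\Sigma$. By Proposition \ref{norms},
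\begin{equation}\label{Pi}
\|(\Pi\alpha)(\chi)\|=O(\eta^{k/p}).
\end{equation}
The function $\beta=(\mathsf S-b)\alpha$ takes its values in the $\bk$-vector space $(V^*)^d$, and
\[
\Pi\alpha=\sum_{J\subset\{1,\ldots,I\}}(-1)^{\#J}\,b^{\sum_{a\in J}p^{-a}}\ \mathsf S^{I-\#J}\beta .
\]
Since $\partial b\neq0$, the element $b$ is not a $p$-th power in $\bk$. The exponents $\sum_{a\in J}p^{-a}$ are distinct multiples of $p^{-I}$ in $[0,1)$, so the corresponding powers of $b$ are linearly independent over $\bk$. By the equivalence of norms on $\bk(b^{1/p^I})$, the bound (\ref{Pi}) holds for each term of the sum separately. The term $J=\{1,\ldots,I\}$ gives
\[
\|\alpha(b\chi)-b\,\alpha(\chi)\|=O(\eta^{k/p}),
\]
which is at most $\eta^{k-k'}$ when $k$ is large.

The vector $\alpha(b\chi)-b\,\alpha(\chi)$ represents the character $\xi\mapsto\chi\big(\phi_b(\kappa(\xi))-\kappa(\phi_b(\xi))\big)$ of $\phi[N^k]^d$. As the bound holds for each $\Fp$, this character is killed by $N^{k-k'}$, so it vanishes on $\phi[N^{k'}]^d$. Since $\chi$ is arbitrary, $\kappa$ commutes with $\phi_b$ on $\phi[N^{k'}]^d$. This completes Step 1.

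\smallskip
\emph{Step 2: the components of $\kappa$ are scalars modulo $N$.}
By Step 1, $\kappa$ maps $\phi[N^{k'}]^d$ into $\phi[N^{k'}]$. On that group it is the reduction modulo $N^{k'}$ of a map $(\xi_i)\mapsto\sum\kappa_i(\xi_i)$ with $\kappa_i\in\End_{R_N}(T)$.

Fix an embedding and apply Lemma \ref{relation} again, now with $(k',k',0)$ in place of $(k,j,I)$. Its hypothesis holds for $\sigma\in\Sigma$, because $k'\leq j$. If $f\in V^*$ and $\|f\|\leq\eta^{k'}$, we may take $\alpha(\psi\circ f)=(f\circ\kappa_i)_i$. Together with Lemma \ref{Lambda}, this gives an element $z_\sigma\in\BC_\ell$, independent of $f$, with
\[
f\Big(\sum_i\theta(\sigma y_i)\,\kappa_i(\Lambda_\sigma)-z_\sigma\Lambda_\sigma\Big)=O(\eta^{k'/p}).
\]
The vector in brackets therefore has norm $O(\eta^{k'/p-k'})$. By Part 2 of Proposition \ref{norms}, each $\kappa_i$ acts on $V$ within distance $O(\eta^{k'/p-k'})$ of a scalar. For large $k$ this distance is at most $\eta^{-1}$, so $\kappa_i$ acts on $T_\Fp/NT_\Fp$ as an element of $R_\Fp$. The Chinese remainder theorem now provides the $b_i$.
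\end{proof}

\subsection{Proof of Theorem \ref{descent}}
Let $E$ be as in the theorem, and put $E^+=E(\Gamma^S)$. This field is Galois over $K$, and it is boundedly ramified above $S$ by Lemmas \ref{radius} and \ref{towerradius}. The results above therefore hold, with the same constants, for all finite Galois subextensions of $E^+/K$. Fix $k$ and $c_k$ as in Proposition \ref{linear}, and let $m_0\geq9C_1k$.

Let $m>m_0$, and let $x\in E^+K_m$ satisfy $\hh(x)<c_k$. Take $b_1,\ldots,b_d$ as in Proposition \ref{linear}, chosen in a fixed finite set of representatives for $R/NR$. By (\ref{layer}), the point
\[
x-\sum_i\phi_{b_i}(y_{i,m})
\]
is fixed by $\Gal(E^+K_m/E^+K_{m-1})$, so it lies in $E^+K_{m-1}$. The element of $\Gamma_S$ that we have subtracted has height $O(q^{-rm\deg N})$. Choose $m_0$ so large that the sum of these bounds over all $m>m_0$ is less than $c=c_k/2$. Starting from a point of height less than $c$, we can then repeat the step until we reach level $m_0$. This proves that
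\begin{equation}\label{down}
x\in E^+K_\infty\ \text{ and }\ \hh(x)<c\qquad\Longrightarrow\qquad x\in\Gamma_S+E^+K_{m_0}.
\end{equation}

Now let $x\in EK_\infty$ satisfy $\hh_\Gamma(x)<c$, and choose $\gamma\in\Gamma_\sat$ with $\hh(x-\gamma)<c$. Since $\Gamma_\sat\subset\Gamma_S+E^+$, we can apply (\ref{down}) to $x-\gamma$. We obtain $x=\gamma'+x'$, with $\gamma'\in\Gamma_S$ and $x'\in E^+K_{m_0}\cap EK_\infty$.

For $m>m_0$, Proposition \ref{generate} gives $\Gal(E^+K_m/E^+K_{m-1})=\phi[N]^d$, so this group maps onto $\Gal(EK_m/EK_{m-1})$. Hence $x'\in EK_m$ implies $x'\in EK_{m-1}$. By induction $x'\in EK_{m_0}$, and we may take $K'=K_{m_0}$. \qed

\subsection{Proof of Theorem \ref{main}}\label{sub:main}
We are free to replace $K$ by a finite separable extension and $E$ by its compositum with that extension.

We first reduce to the normalized case. There is an isogeny $f:\phi\to\phi'$ over $F^\sep$ such that $R=\End(\phi')$ is a maximal order, see \cite[Prop. 4.7.19]{Goss}. Let $\Gamma'$ be a free $R$-submodule of finite index in $R\cdot f(\Gamma)$. Enlarge $K$ so that $(\phi',\Gamma')$ is normalized, $f$ is defined over $K$, and $\End(\phi)\cdot\Gamma\subset K$. We have $f^{-1}(\Gamma'_\sat)=\Gamma_\sat$, and $f$ multiplies canonical heights by $\deg f$. So it suffices to check that $\Gamma_S\subset K(\Gamma'_S)$.

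A non-zero multiple of $f$ maps $\Gamma_S$ into $\Gamma'_S$. Applying a dual isogeny, we find a non-zero $a\in A$ with $\phi_a(\Gamma_S)\subset K(\Gamma'_S)$. The module $\Gamma_S/\End(\phi)\cdot\Gamma$ is $N$-divisible and consists of $N$-power torsion, so it is divisible. Hence $\Gamma_S=\End(\phi)\cdot\Gamma+\phi_a(\Gamma_S)\subset K(\Gamma'_S)$, as required.

Assume now that $(\phi,\Gamma)$ is normalized. Let $x\in L$ be such that $\hh_\Gamma(x)$ is sufficiently small; we must show that $x\in\Gamma_\sat$. By Theorem \ref{descent}, we may subtract an element of $\Gamma_S$ and assume that $x$ lies in the abelian extension $EK'$ of $K'$.

Each $\sigma\in G_{K'}$ moves the points of $\Gamma_\sat$ by torsion points, so $\hh(\sigma x-x)\leq2\hh_\Gamma(x)$. By the theorem of David and Pacheco \cite{DP}, $\hh$ is bounded away from zero on the non-torsion points of $(K')^{\ab}$. Therefore $\sigma x-x$ is a torsion point for every $\sigma\in G_{K'}$.

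Take $\sigma_0\in G_{K'}$ and $u$ as in Part 2 of Theorem \ref{open}, applied over $K'$. Write $a=u'(u-1)$ with $0\neq a\in A$ and $u'\in\hat R$. Since $\sigma$ and $\sigma_0$ commute on $EK'$, we have
\[
(u-1)(\sigma x-x)=(\sigma-1)(\sigma_0x-x).
\]
Multiplying by $u'$ shows that $x'=\phi_a(x)-u'(\sigma_0x-x)$ is fixed by $G_{K'}$. So $x'\in K'$, and $\hh_\Gamma(x')=q^{r\deg a}\hh_\Gamma(x)$, where $a$ does not depend on $x$. Proposition \ref{finite} gives $x'\in\Gamma_\sat$, and hence $x\in\Gamma_\sat$. \qed

\end{document}
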